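# Quasi-equilibrium and metastability for Activated Random Walks

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the conservative Activated Random Walk on an arbitrary finite graph, with any number of particles and any sleep rate, and prove a dichotomy. Either the system stabilizes in polynomial mean time from every configuration, or, conditioned on being active, it converges in polynomial time from every configuration to a unique quasi-stationary distribution. When the stabilization time is superpolynomial, it is asymptotically exponential and independent of the final configuration, and time averages follow the quasi-stationary distribution until the system stops. This describes the slow phase on the torus in every dimension, and on the ring it covers all supercritical densities. The proof shows that a change of the initial configuration amounts to a bounded delay, which can be removed by a small change of the clock rates.

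**Keywords:** activated random walks; convergence to equilibrium; quasi-stationary distributions; metastability.

## Introduction

Activated Random Walk (ARW) is a conservative system of particles with two states. An *active* particle jumps at rate 1 and, when alone at its site, falls asleep at rate $\lambda\in(0,\infty)$. A *sleeping* particle stays in place until another particle arrives and wakes it. We refer to [Rol20] for a survey.

On the torus $\mathbb Z_N^d$ with $\zeta N^d$ particles, $\zeta\le1$, all particles eventually sleep, but this may take an exponential time. Such a *slow phase* was found for small $\lambda$ on the ring [BGHR19] and in every dimension [FG22], and then for every $\lambda$ when $\zeta$ is close to 1 [AFG24], [Ter24, Theorem 1.1]. On the ring, it begins exactly at the critical density $\zeta_c$ of the infinite system [HJJ24].

These results show that activity lasts, but do not describe the system while it lasts. ARW is neither reversible nor attractive, and no formula is known for its active state. A priori it could have several long-lived active states, selected by the initial condition. Asselah, Forien and Gaudillière expect metastable ARW to thermalize in polynomial time, and design their proof so as to avoid this question [AFG24, Sections 1.4.5 and 1.4.6]. The known mixing bounds [LL21, BS22, HJJM25] concern the driven-dissipative chain, which is observed only at stable configurations.

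In this work we prove polynomial thermalization on every finite graph. Let $V$ be a set of $n\ge2$ sites, and let $k\ge2$ particles jump according to an irreducible transition matrix $p$, not necessarily reversible. Let $H$ be the largest expected hitting time between two sites for the chain $p$, and set
$$\tau=C_0\,k\,(k+\log n)^2H^2,$$
where $C_0$ is a universal constant, fixed in Section 6. Note that $\tau$ does not depend on $\lambda$.

Denote by $\Lambda$ the set of configurations of $k$ particles with at least one active particle. Let $T$ be the stabilization time, that is, the exit time of $\Lambda$, and put
$$P_t(\eta,\sigma)=\mathbb P^\eta(\eta_t=\sigma)\quad(\eta,\sigma\in\Lambda),\qquad M=\max_{\eta\in\Lambda}\mathbb E^\eta[T]\in(0,\infty].$$
A *quasi-stationary distribution* (QSD) is a probability $\nu$ on $\Lambda$ such that $\mathbb P^\nu(\eta_t\in\cdot\mid T>t)=\nu$ for all $t$. Our main result applies whenever $M$ exceeds an explicit polynomial.

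**Theorem 1.** *Suppose that $M\ge480k\tau$. There are $\alpha\ge0$, a probability $\nu$ on $\Lambda$ and a function $h:\Lambda\to(0,10]$ such that, for all $\eta\in\Lambda$ and $t\ge0$,*
$$\sum_{\sigma\in\Lambda}\big|e^{\alpha t}P_t(\eta,\sigma)-h(\eta)\nu(\sigma)\big|\le40e^{-t/\tau}.\tag{1}$$
*The measure $\nu$ is the unique QSD, and*
$$\big\|\mathbb P^\eta(\eta_t\in\cdot\mid T>t)-\nu\big\|_{TV}\le\frac{40}{h(\eta)}e^{-t/\tau}.\tag{2}$$
*If $\eta$ has no sleeping particles, then $h(\eta)\ge\frac12$. If $p$ is the simple random walk on a graph, then $h\ge\frac12(kn(1+\lambda))^{-2n}$ on all of $\Lambda$.*

For $k>n$ the system never stabilizes and the hypothesis always holds. In that case $\alpha=0$, $h\equiv1$, and (1) shows that the mixing time is at most $5\tau$. For $k\le n$ we obtain the two properties that define metastability in the sense of [CGOV84].

**Theorem 2.** *Suppose that $k\le n$ and $M\ge480k\tau$, and let $\varepsilon=\frac{k\tau}M\log\frac M\tau$. The following hold with universal constants $C,c>0$.*

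*(i) There is a law $\nu_\infty$ on stable configurations such that, for every $\eta$ without sleeping particles,*
$$\big\|\mathbb P^\eta\big((\alpha T,\eta_T)\in\cdot\big)-\mathrm{Exp}(1)\otimes\nu_\infty\big\|_{TV}\le C\varepsilon,\qquad\big|\alpha\mathbb E^\eta[T]-1\big|\le C\varepsilon .$$

*(ii) For all $\eta\in\Lambda$, $f:\Lambda\to[0,1]$, $R>0$ and $\beta\in(0,1]$,*
$$\mathbb P^\eta\Big(\exists\,t\in[0,T-R]:\ \Big|\frac1R\int_t^{t+R}f(\eta_u)\,du-\nu(f)\Big|>\beta\Big)\le\frac{4M}\tau e^{-c\beta^2R/\tau}.$$

For the simple random walk on the torus, the theorems take the following form.

**Corollary 3.** *Fix $d\ge1$, $\lambda>0$, $\zeta>0$ and $\beta\in(0,1]$. Consider $2\le k\le\zeta N^d$ particles on $\mathbb Z_N^d$, and let $t_N=N^{6d+3}$. For all $N$ sufficiently large, either $M\le t_N$, or all of the following hold.*

*(a) For every $\eta\in\Lambda$ and $t\ge t_N$, the law of $\eta_t$ given $T>t$ is within $e^{-N^d}$ of the QSD in total variation.*

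*(b) If $k\le N^d$, both errors in Theorem 2(i) are $O(\log N/N)$.*

*(c) If $k\le N^d$, then for each $\eta$ and $f:\Lambda\to[0,1]$, with probability at least $1-e^{-N^d}$, the average of $f$ over every time interval of length $t_N$ before $T$ is within $\beta$ of $\nu(f)$.*

Instructions are executed at rate at most $k(1+\lambda)$, so the exponential lower bounds quoted above all lead to the second alternative. For instance, [HJJ24, Theorem 1.1] states that for $\zeta>\zeta_c$, with high probability, $\lfloor\zeta N\rfloor$ particles placed uniformly on the ring execute exponentially many instructions. Hence (a), (b) and (c) hold on the ring at every supercritical density.

Our exponents are presumably far from optimal, and we do not locate the slow phase for $d\ge2$. We also do not prove uniqueness of the active state on the infinite lattice, because the cost of our change of measure grows with the number of particles.

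The idea of the proof is the following. We drive two systems with the same instructions. One starts from an arbitrary configuration, and the other from the configuration obtained by forcing all its particles to a single site. Unless the first system stabilizes early, the second is ahead of it by at most a polynomial time $K$. We slow down the second system slightly at the sites where it is still ahead. This makes the two systems coincide exactly at a prescribed time $t$, with relative entropy cost of order $kK^2/t$.

Several ingredients have precedents. Forced moves are used to compare initial conditions of ARW in [RSZ19]. The monotonicity we use is a version of the no-passing rule for elastic interfaces [Mid92]. Coupling by change of measure is a standard tool for diffusions [ATW06]. A small change of clock rates is used to absorb a time shift in [Mou95, RV96], and for the mixing time of the TASEP in [SS22].

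The paper is organized as follows. Section 1 constructs the model. Sections 2 and 3 introduce the slowed process and prove its properties. Theorem 1 is deduced from two propositions in Section 4, and Theorem 2 and Corollary 3 are proved in Section 5. The propositions are proved in Sections 6 to 8.

## 1 Description of the model

A configuration is an element of $\{0,\mathfrak s,1,2,\dots\}^V$, where $\mathfrak s$ stands for one sleeping particle and $|\mathfrak s|=1$. We use a version of the site-wise construction in which the instructions also carry the waiting times.

For each site $x$, let $\xi^x$ be an independent Poisson process of rate $1+\lambda$ on $(0,\infty)$. Each point is independently labelled as a *jump* $\mathfrak t_{x,y}$ with probability $\frac{p(x,y)}{1+\lambda}$, or as a *sleep* $\mathfrak t_{x,\mathfrak s}$ with probability $\frac\lambda{1+\lambda}$. Let $J_{xy}(u)$ be the number of points labelled $\mathfrak t_{x,y}$ in $(0,u]$, and let $J_x=\sum_yJ_{xy}$.

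Fix an initial configuration $\eta$. For $\ell\in[0,\infty)^V$, define
$$N_x(\ell)=|\eta(x)|+\sum_yJ_{yx}(\ell_y)-J_x(\ell_x).$$
We will only meet vectors for which all these numbers are non-negative. Call $x$ *marked* in $\ell$ if $\xi^x$ has a sleep point at $\ell_x$, or if $\ell_x=0$ and $\eta(x)=\mathfrak s$. Let $\eta[\ell](x)=\mathfrak s$ if $x$ is marked and $N_x(\ell)=1$, and $\eta[\ell](x)=N_x(\ell)$ otherwise. Let $a_x(\ell)$ be the number of active particles of $\eta[\ell]$ at $x$.

A dot denotes a right derivative. The *local time* $\ell(t)$ is defined by
$$\ell(0)=0,\qquad\dot\ell_x(t)=a_x(\ell(t)).$$
The velocities are constant until a moving coordinate hits a point. By the lack of memory of Poisson processes, $\eta_t=\eta[\ell(t)]$ is the ARW started from $\eta$.

### 1.1 Monotonicity

Increasing the coordinates other than $x$ cannot decrease $N_x$, and does not change whether $x$ is marked. Thus,
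$$\ell\le\ell'\ \text{ and }\ \ell_x=\ell'_x\quad\Longrightarrow\quad a_x(\ell)\le a_x(\ell').\tag{3}$$

**Lemma 4.** *Let $u,v:[0,\infty)\to\mathbb R^V$ be continuous and piecewise linear, with $u(0)\le v(0)$. Suppose that $\dot u_x(t)\le\dot v_x(t)$ whenever $u(t)\le v(t)$ and $u_x(t)=v_x(t)$. Then $u(t)\le v(t)$ for all $t$.*

*Proof.* Suppose that $t_0=\inf\{t:u(t)\not\le v(t)\}$ is finite. By continuity, $u(t_0)\le v(t_0)$. Both paths are linear just after $t_0$, so the hypothesis shows that the inequality persists for a positive time. This is a contradiction. ∎

### 1.2 Forced moves

Number the particles of $\eta$ and choose target sites $y_1,\dots,y_k$. Move the particles one after the other, ignoring sleep points. When particle $i$ is at a site $x\ne y_i$, it follows the first unused jump point of $\xi^x$. Let $w_x$ be the position of the last point used at $x$, with $w_x=0$ if there is none.

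Then $N_x(w)$ is the number of targets equal to $x$. The paths of the particles are independent $p$-chains stopped at their targets, and $J_x(w_x)$ counts their departures from $x$.

Let $\mathcal G_0$ be the $\sigma$-algebra generated by $w$ and the labelled points in the intervals $(0,w_x]$. By the strong Markov property, applied at each move, the processes $\xi^x$ shifted by $w_x$ are independent of $\mathcal G_0$ and have their original joint law.

## 2 The slowed process

Fix a site $o$, and let $\eta^*$ be the configuration with all $k$ particles at $o$. Let $w$ be given by the forced moves with all targets equal to $o$. Since $k\ge2$, we have $\eta[w]=\eta^*$.

Fix $\gamma\in(0,\frac12]$. The *slowed process* is $\tilde\eta_t=\eta[\tilde\ell(t)]$, where
$$\tilde\ell(0)=w,\qquad\dot{\tilde\ell}_x=\max\big\{(1-\gamma)\,a_x(\tilde\ell),\ a_x(\ell)\mathbf 1_{\{\tilde\ell_x=\ell_x\}}\big\}.\tag{4}$$
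In words, each site runs at a fraction $1-\gamma$ of its usual speed, except when it has to go faster to avoid being overtaken by $\ell$.

We construct the pair $(\ell,\tilde\ell)$ by keeping the velocities constant until a coordinate hits a point or some $\ell_x$ catches up with $\tilde\ell_x$. This is consistent with (4). Indeed, if $\ell_x=\tilde\ell_x$, the two coordinates move together when $a_x(\ell)\ge(1-\gamma)a_x(\tilde\ell)$ and separate otherwise, and in neither case does the right-hand side of (4) change.

Between consecutive hits of points, each site has at most one catch-up. Since speeds are at most $k$, finitely many points are hit in bounded time. The paths are therefore piecewise linear and defined for all $t$.

The construction has the following properties.

(P1) $\ell(t)\le\tilde\ell(t)$ for all $t$.

(P2) $(1-\gamma)a_x(\tilde\ell(t))\le\dot{\tilde\ell}_x(t)\le a_x(\tilde\ell(t))$ for all $x$ and $t$.

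(P3) If $w\le\ell(K)$, then $\tilde\eta_t=\eta_t$ for all $t\ge K/\gamma$.

## 3 Properties of the slowed process

**Proposition 5.** *Properties (P1), (P2) and (P3) hold.*

*Proof.* (P1) This follows from Lemma 4, since (4) gives $\dot{\tilde\ell}_x\ge\dot\ell_x$ whenever $\tilde\ell_x=\ell_x$.

(P2) The lower bound is part of (4). The upper bound follows from (P1) and (3). In particular, a site without active particles does not move, so the numbers $N_x(\tilde\ell)$ stay non-negative.

(P3) Let $\varphi(t)=\max\{t,\,K+(1-\gamma)t\}$. Then $\dot\varphi\ge1-\gamma$. Also, $\varphi(t)=t$ exactly when $t\ge K/\gamma$, and in that case $\dot\varphi(t)=1$. We claim that
$$\tilde\ell(t)\le\ell(\varphi(t))\qquad\text{for all }t.\tag{5}$$
This holds at $t=0$. To apply Lemma 4, suppose that it holds at time $t$, with equality at $x$. The right-hand side moves at $x$ with velocity $v=\dot\varphi(t)\,a_x(\ell(\varphi(t)))$, and by (3),
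$$v\ge\dot\varphi(t)\,a_x(\tilde\ell(t)).$$
There are two cases.

- If $\dot{\tilde\ell}_x(t)=(1-\gamma)a_x(\tilde\ell(t))$, then $\dot{\tilde\ell}_x(t)\le v$.
- Otherwise, $\tilde\ell_x(t)=\ell_x(t)$ and $a_x(\ell(t))>0$. Thus $\ell_x(t)=\ell_x(\varphi(t))$, while $\ell_x$ is strictly increasing just after $t$. This forces $\varphi(t)=t$. Hence $\dot\varphi(t)=1$, and (P2) gives $\dot{\tilde\ell}_x(t)\le v$.

This proves (5). Together with (P1), it gives $\tilde\ell(t)=\ell(t)$ for $t\ge K/\gamma$. ∎

## 4 Convergence to quasi-equilibrium

We now prove Theorem 1 using two propositions. The first says that the law of the process started from $\eta^*$ almost dominates the surviving part of the law from any other configuration.

**Proposition 6.** *Let $\delta=1/240$ and $s=\tau/2$. For every $\eta\in\Lambda$ and $B\subseteq\Lambda$,*
$$P_s(\eta,B)\le P_s(\eta^*,B)+\delta.$$

The second says that, if some configuration survives for a long time on average, then a fully active configuration is unlikely to stabilize early.

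**Proposition 7.** *If $\eta$ has no sleeping particles, then $\mathbb P^\eta(T\le t)\le k(H+t)/M$ for all $t\ge0$. Moreover, if $k\le n$, then $M\le2kH(1+1/\lambda)^k$.*

Proposition 6 is proved in Sections 6 and 7, and Proposition 7 in Section 8.

*Proof of Theorem 1.* We write $\|\cdot\|$ for the $\ell^1$ norm of a measure on $\Lambda$, and for the largest $\ell^1$ norm of a row of a matrix. We write $g\otimes\mu$ for the matrix with entries $g(\eta)\mu(\sigma)$.

We first show that $Q=P_\tau$ is close to a matrix of rank one. Let
$$\mu=P_s(\eta^*,\cdot),\qquad g(\eta)=P_s(\eta,\Lambda).$$
By Proposition 7, $\mathbb P^{\eta^*}(T\le\tau)\le2k\tau/M\le\delta$. Therefore $\mu(g)\ge1-\delta$ and $\mu(1-g)\le\delta$.

By Proposition 6, the positive part of $P_s(\sigma,\cdot)-\mu$ has mass at most $\delta$, for every $\sigma\in\Lambda$. Hence
$$\|P_s(\sigma,\cdot)-\mu\|\le2\delta+\mu(\Lambda)-g(\sigma)\le2\delta+1-g(\sigma).$$
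We average over $\sigma$ and use Proposition 6 again, now on the function $1-g$:
$$\|Q(\eta,\cdot)-g(\eta)\mu\|\le2\delta+\sum_\sigma P_s(\eta,\sigma)(1-g(\sigma))\le3\delta+\mu(1-g)\le4\delta.$$
The matrix $\Pi_0=g\otimes\mu/\mu(g)$ is thus a projection of rank one, with $\|\Pi_0\|\le2$ and $\|Q-\Pi_0\|\le6\delta=1/40$.

Next we locate the spectrum of $Q$. For complex $z$ with $|z|\ge\frac14$ and $|z-1|\ge\frac14$,
$$\|(z-\Pi_0)^{-1}\|=\Big\|\frac{\Pi_0}{z-1}+\frac{I-\Pi_0}z\Big\|\le20.$$
By the Neumann series, every matrix on the segment from $\Pi_0$ to $Q$ has a resolvent of norm at most 40 at these $z$. The spectral projection associated with the disk $|z-1|<\frac14$ varies continuously along the segment, so its rank stays equal to one.

Thus $Q$ has exactly one eigenvalue $\theta$ in this disk, and all its other eigenvalues lie in $|z|<\frac14$. Since $Q$ is real and substochastic, $\theta\in(\frac34,1]$. Let $\Pi$ be the corresponding projection. Integrating the resolvent on the two circles, we obtain
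$$\|\Pi\|\le10,\qquad\|Q^m-\theta^m\Pi\|\le10\cdot4^{-m}\quad(m\ge0).$$
In particular, $\Pi=\lim_m\theta^{-m}Q^m$ has non-negative entries. So $\Pi=h\otimes\nu$, where $\nu$ is a probability and $0\le h\le10$.

Each $P_t$ commutes with $\Pi$. Hence $P_t\Pi=\Pi P_t=e^{-\alpha t}\Pi$, where $e^{-\alpha\tau}=\theta$, and $\nu$ is a QSD. Writing $t=m\tau+r$ with $0\le r<\tau$,
$$\|P_t-e^{-\alpha t}\Pi\|=\|P_r(Q^m-\theta^m\Pi)\|\le40\cdot4^{-t/\tau}.$$
Since $e^{\alpha t}\le(4/3)^{t/\tau}$, this proves (1).

We now bound $h$ from below. If $\eta$ has no sleeping particles, (1) and Proposition 7 give
$$h(\eta)\ge\mathbb P^\eta(T>6\tau)-40e^{-6}\ge1-\frac7{480}-40e^{-6}>\frac12.$$
Extend $h$ by zero outside $\Lambda$. Since $P_th\le h$, the process $h(\eta_t)$ is a supermartingale. For any $\eta\in\Lambda$, it follows that $h(\eta)$ is at least half the probability of reaching a configuration without sleeping particles.

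This probability is positive. It suffices that the first transitions of the system be the jumps of one active particle along a path that visits all sites. For the simple random walk on a graph there is such a path with at most $2n$ steps, and each prescribed transition has probability at least $1/(kn(1+\lambda))$. This gives the bounds on $h$.

Finally, a non-zero positive measure $u$ on $\Lambda$ satisfies $\|u/u(\Lambda)-\nu\|\le2\|u-b\nu\|/b$ for every $b>0$. Taking $u=e^{\alpha t}P_t(\eta,\cdot)$ and $b=h(\eta)$ gives (2). Averaging (1) over $\eta$ shows in the same way that the conditioned process converges to $\nu$ from any initial law. Hence there is no other QSD. ∎

## 5 Metastability

*Proof of Theorem 2.* (i) By Proposition 7, $M<\infty$, and so $\alpha>0$. Integrating (1) in time gives
$$|\mathbb E^\eta[T]-h(\eta)/\alpha|\le40\tau\qquad(\eta\in\Lambda).\tag{6}$$
Thus $M\le10/\alpha+40\tau$. Since $M\ge960\tau$, we get $\alpha\le11/M$.

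Let $t=\tau\log(M/\tau)$, so that $\alpha t\le\min\{1,11\varepsilon\}$. If $\eta$ has no sleeping particles, Proposition 7 gives $\mathbb P^\eta(T\le t)\le2\varepsilon$. By (1),
$$|h(\eta)-1|\le C\varepsilon,\qquad\|P_t(\eta,\cdot)-e^{-\alpha t}\nu\|\le C\varepsilon.$$
The first bound and (6) give the estimate of the mean.

By the second bound and the Markov property at time $t$, the laws of $(T,\eta_T)$ under $\mathbb P^\eta$ and $\mathbb P^\nu$ differ by $O(\varepsilon)$ on $\{T>t\}$. Both give mass $O(\varepsilon)$ to $\{T\le t\}$. Moreover, for all $u\ge0$,
$$\mathbb P^\nu(T>u,\ \eta_T\in\cdot)=e^{-\alpha u}\,\mathbb P^\nu(\eta_T\in\cdot).$$
The claim follows with $\nu_\infty=\mathbb P^\nu(\eta_T\in\cdot)$.

(ii) Let $\bar f=f-\nu(f)$. By (1), $|P_t\bar f|\le40e^{-t/\tau}$, so $F=\int_0^\infty P_t\bar f\,dt$ satisfies $|F|\le40\tau$. Extend $\bar f$ and $F$ by zero outside $\Lambda$. Then
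$$Y_j=F(\eta_{j\tau})+\int_0^{j\tau}\bar f(\eta_u)\,du$$
is a martingale with increments bounded by $81\tau$.

Take $c=1/(8\cdot81^2)$. We may assume that $\beta R\ge166\tau$, since otherwise the claimed bound exceeds one. Let $m=\lfloor R/\tau\rfloor$.

Suppose that the event in (ii) occurs at some $t$, and let $j=\lfloor t/\tau\rfloor$. The integrals of $\bar f$ over $[t,t+R]$ and $[j\tau,(j+m)\tau]$ differ by at most $3\tau$. Hence $T>j\tau$ and
$$|Y_{j+m}-Y_j|\ge\beta R-83\tau\ge\beta R/2.$$
By Azuma's inequality, the last event has probability at most $2e^{-c\beta^2R/\tau}$, given the process up to time $j\tau$. We conclude by summing over $j$, since $\sum_{j\ge0}\mathbb P^\eta(T>j\tau)\le1+M/\tau\le2M/\tau$. ∎

*Proof of Corollary 3.* Here constants may depend on $d$, $\lambda$ and $\zeta$. The commute time between two vertices of a graph is at most twice the number of edges times their distance. Thus $H\le d^2N^{d+1}$ and $\tau\le CN^{5d+2}$, which gives $t_N/\tau\ge cN^{d+1}$.

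If $M>t_N$ and $N$ is large, then $M\ge480k\tau$. Item (a) follows from (2), because $1/h\le e^{CN^d\log N}$. Item (b) follows because $M/\tau\ge cN^{d+1}$ implies $\varepsilon\le C\log N/N$. Item (c) follows from Theorem 2(ii), because $M\le e^{CN^d}$ by Proposition 7. ∎

## 6 The cost of slowing down

To prove Proposition 6 we need to bound the initial delay between the two processes of Section 2. Set
$$b=k+\log(6n/\delta),\qquad K=36\,bH.$$
The following lemma is proved in Section 7.

**Lemma 8.** *For every $\eta\in\Lambda$, $\ \mathbb P(w\not\le\ell(K),\ T>K)\le\delta/2$.*

Since $b\le5(k+\log n)$, we can fix the universal constant $C_0$ so that $s=\tau/2\ge12kK^2/\delta^2$.

*Proof of Proposition 6.* Consider the slowed process with $\gamma=K/s\le\frac12$. If $\eta_s\in B$, then $T>s\ge K$. By (P3) and Lemma 8,
$$P_s(\eta,B)\le\mathbb P(\tilde\eta_s\in B)+\delta/2.\tag{7}$$
It remains to compare $\tilde\eta$ with an ARW started from $\eta^*$.

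Let $\mathcal G_t$ be generated by $\mathcal G_0$ and by the times and labels of the points hit by $\tilde\ell$ up to time $t$. By (P1), each point hit by $\ell$ is already known from $\mathcal G_0$, or was hit by $\tilde\ell$ at the same time or earlier. Thus, given the past, the pair $(\ell,\tilde\ell)$ evolves deterministically until $\tilde\ell$ hits a new point. In particular, the velocities (4) use no information about the points beyond $\tilde\ell$.

By the lack of memory of the $\xi^x$, the slowed process therefore jumps from $x$ to $y$ with $\mathcal G_t$-intensity $p(x,y)\dot{\tilde\ell}_x$. A lone active particle at $x$ falls asleep with intensity $\lambda\dot{\tilde\ell}_x$.

Index these transitions by $e$, and let $q_e(\sigma)$ be their ARW rates in a configuration $\sigma$. By (P2), transition $e$ has intensity $c_e(t)\,q_e(\tilde\eta_{t-})$, where $c_e$ is predictable with values in $[1-\gamma,1]$. Let $e_1,e_2,\dots$ be the transitions made, at times $t_1<t_2<\cdots$, and define
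$$\frac{d\mathbb Q}{d\mathbb P}=\prod_{t_i\le s}\frac1{c_{e_i}(t_i)}\ \exp\Big(\int_0^s\sum_e(c_e(t)-1)\,q_e(\tilde\eta_t)\,dt\Big).$$
The rates are bounded and $c_e\ge\frac12$. By the change of intensity theorem for point processes [Bré81, Chapter VI], $\mathbb Q$ is a probability under which the intensities on $[0,s]$ are $q_e(\tilde\eta_{t-})$. Hence, under $\mathbb Q$, the process $(\tilde\eta_t)_{t\le s}$ is an ARW started from $\eta^*$.

For $c\in[1-\gamma,1]$ we have $c\log c-c+1\le(1-c)^2\le2\gamma^2c$. The relative entropy thus satisfies
$$\mathbb E\Big[\log\frac{d\mathbb P}{d\mathbb Q}\Big]=\mathbb E\int_0^s\sum_e(c_e\log c_e-c_e+1)\,q_e(\tilde\eta_t)\,dt\le2\gamma^2\,\mathbb E\big[\#\{i:t_i\le s\}\big].$$
The expected number of jumps is at most $ks$. Each jump wakes at most one particle, so the number of sleep transitions exceeds the number of jumps by at most $k$. The entropy is therefore at most
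$$2\gamma^2(2ks+k)\le6kK^2/s\le\delta^2/2.$$
By Pinsker's inequality, $\mathbb P(\tilde\eta_s\in B)\le P_s(\eta^*,B)+\delta/2$. Together with (7), this finishes the proof. ∎

## 7 Estimating the delay

*Proof of Lemma 8.* Let $\pi$ be the stationary distribution of $p$. We write $\mathbf E_y$ for expectations for the discrete-time chain started at $y$, and $S_x$ and $S_x^+$ for its hitting and return times to $x$. Fix $x\in V$. We compare the number of forced jumps at $x$ with the number of jumps of the ARW at $x$.

We start with the forced jumps. There are none at $o$. For $x\ne o$, the number of visits of one particle to $x$ before reaching $o$ is dominated by a geometric variable $X\ge1$ with mean
$$G=\pi(x)\big(\mathbf E_xS_o+\mathbf E_oS_x\big)\le2H\pi(x).$$
This formula for $G$ holds for every irreducible chain [AF02, Chapter 2]. We have $\mathbb E\,e^{X/(2G)}\le\mathbb E(1-\frac1{2G})^{-X}=2$. Since the $k$ paths are independent,
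$$\mathbb P\big(J_x(w_x)\ge4bH\pi(x)\big)\le2^ke^{-b}\le\frac\delta{6n}.\tag{8}$$

We now turn to the ARW. Let $\kappa=1/(2H)$, $z=1/(1-\kappa)\le2$ and $\psi(y)=\mathbf E_y[z^{S_x}]$. We use the identity
$$z^m-1=\kappa\sum_{j=0}^{m-1}z^{m-j}.$$
Taking $m=S_x\wedge L$ and applying the Markov property at time $j$, we see that $\psi_L(y)=\mathbf E_y[z^{S_x\wedge L}]$ satisfies $\psi_L\le1+\kappa H\max\psi_L$. Hence $\psi_L\le2$ for every $L$, and $1\le\psi\le2$.

Let $r=\mathbf E_x[z^{S_x^+}]=z\sum_yp(x,y)\psi(y)\le4$. The same identity with $m=S_x^+$ gives
$$r\le1+4\kappa\,\mathbf E_xS_x^+=1+4\kappa/\pi(x).$$

Let $u_t(x)=J_x(\ell_x(t))$ be the number of jumps of the ARW from $x$ up to time $t$, and let $U_t=\sum_yu_t(y)$. Define
$$Z_t=z^{U_t}\,r^{-u_t(x)}\prod_y\psi(y)^{|\eta_t(y)|}.$$
We have $\psi(x)=1$, and $z\sum_{y'}p(y,y')\psi(y')=\psi(y)$ for $y\ne x$. Thus each jump multiplies $Z$ by a factor of conditional mean one, and sleep transitions do not change it. So $Z$ is a martingale, with $Z_0\le2^k$ and
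$$Z_K\ge\exp\big(\kappa U_K-4\kappa\,u_K(x)/\pi(x)\big).$$
By Markov's inequality,
$$\mathbb P\big(U_K-4u_K(x)/\pi(x)\ge2bH\big)\le2^ke^{-b}\le\frac\delta{6n}.\tag{9}$$

Finally, jumps occur at rate at least one until time $T$, so $2^{-U_t}e^{(t\wedge T)/2}$ is a supermartingale. Therefore
$$\mathbb P(U_K\le K/2,\ T>K)\le(2/e)^{K/2}\le e^{-b}\le\delta/6.\tag{10}$$

The union of the events in (8) and (9), over all $x$, and the event in (10) has probability at most $\delta/2$. Outside this union, if $T>K$, then $U_K>18bH$ and
$$J_x(\ell_x(K))=u_K(x)>4bH\pi(x)>J_x(w_x)\qquad\text{for every }x.$$
Since $J_x$ is non-decreasing, $w\le\ell(K)$. ∎

## 8 Early stabilization

*Proof of Proposition 7.* If $k>n$, then $T=\infty$ and there is nothing to prove. Suppose that $k\le n$, and let $\mathcal J$ be the total number of jumps of the process.

Let $\sigma\in\Lambda$, and let $\eta$ have no sleeping particles. Use the construction of Section 1 with initial configuration $\sigma$. Let $w$ be given by the forced moves whose targets are the positions of the particles of $\eta$. Let $\ell'$ be the local time of the ARW started from $\eta$ and driven by the processes shifted by $w$.

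At time $t$, this second system has $N_x(w+\ell'(t))$ particles at $x$. If $x$ is marked for it, then $x$ is also marked in $w+\ell'(t)$, because $\eta$ has no sleeping particles. Hence $\dot\ell'_x\ge a_x(w+\ell')$. By (3) and Lemma 4, $\ell(t)\le w+\ell'(t)$ for all $t$. In this coupling, therefore,
$$\mathcal J^\sigma\le W+\mathcal J^\eta,\tag{11}$$
where the number $W$ of forced jumps has mean at most $kH$.

First take $\eta$ with $k$ active particles at distinct sites. With probability $q=(\lambda/(1+\lambda))^k$, each falls asleep before jumping, and $\mathcal J^\eta=0$. By (11), every $\sigma$ stabilizes with positive probability. As the state space is finite,
$$A=\max_{\sigma\in\Lambda}\mathbb E^\sigma[\mathcal J]<\infty.$$
Jumps occur at rate at least one before $T$, so $M\le A$. By (11) and the Markov property at the first jump, $A\le kH+(1-q)(1+A)$. This gives $M\le A\le2kH/q$.

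Now take any $\eta$ without sleeping particles. By (11) and the Markov property at time $t$,
$$A\le kH+\mathbb E^\eta[\mathcal J]\le kH+kt+\mathbb P^\eta(T>t)\,A.$$
Rearranging, $\mathbb P^\eta(T\le t)\le k(H+t)/A\le k(H+t)/M$. ∎
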